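\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathfrak H}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}[1]{{}^t\!#1}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
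\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}

\title{Characterizing Ikeda lifts by Hecke duality at one prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the converse of the Hecke duality theorem of Garrett and Heim: a Siegel cusp form that satisfies Hecke duality is a linear combination of Ikeda lifts. Duality for one Hecke operator at one prime suffices. As an application, we obtain in every degree an explicit Maass relation, at a single prime, that cuts out the space of Ikeda lifts.
\end{abstract}

\maketitle

\section{Introduction}

Liftings from elliptic modular forms are a principal source of Siegel cusp forms. A basic problem is to recognize the image of such a lifting by linear conditions that do not refer to the form being lifted. In degree two, the Maass relations do this for Saito--Kurokawa lifts. In higher even degree, the corresponding forms are the Ikeda lifts \cite{Ikeda}.

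Garrett and Heim \cite{GH} found a symmetry of Ikeda lifts, which they called Hecke duality. It compares the actions of two Hecke algebras attached to the diagonal blocks of the Siegel upper half-space. In degree two, this symmetry characterizes the lifts \cite{Heim}. To our knowledge, the converse has remained open in all higher degrees. This paper does three things:
\begin{enumerate}
\item It proves the converse in every degree, using only one Hecke operator (Theorem \ref{thm:main}).
\item It converts duality into a Maass relation at one prime (Proposition \ref{prop:equiv}) and works out an example (Proposition \ref{prop:example}).
\item It determines all irreducible unramified representations of $p$-adic symplectic groups that satisfy Hecke duality (Theorem \ref{thm:local}).
\end{enumerate}

\subsection{Main results and their relation to earlier work}
Let $\Gamma_g=\Sp_g(\ZZ)\subset\GL_{2g}(\ZZ)$, acting on the Siegel upper half-space $\HH_g$. The block diagonal embedding $\HH_n\times\HH_n\to\HH_{2n}$ comes from an embedding $\Sp_n\times\Sp_n\to\Sp_{2n}$. A Hecke operator $T$ of $\Sp_n$ can therefore be applied to a form $F$ of degree $2n$ through either factor. This gives holomorphic functions $F|T^\uparrow$ and $F|T^\downarrow$ on $\HH_{2n}$. \emph{Hecke duality} is the identity
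\[
F|T^\uparrow=F|T^\downarrow\qquad\text{for all }T.
\]
It holds for Siegel Eisenstein series, where it accounts for the diagonal shape of the pullback formula \cite{Garrett}, and it holds for Ikeda lifts \cite{GH}. Let $\sT_n$ be the Hecke operator attached to $\diag(p,1,\dots,1,p^{-1},1,\dots,1)$.

\begin{introthm}[Special case of Theorem \ref{thm:main}]\label{thm:A}
Let $F$ be a cusp form of any weight for $\Gamma_{2n}$. If $F|\sT_n^\uparrow=F|\sT_n^\downarrow$ for one prime $p$, then $F$ is a linear combination of Ikeda lifts.
\end{introthm}

We can also phrase the criterion in terms of Fourier coefficients, viewed as a function $c_F$ on oriented lattices $\Lambda$ with an integral quadratic form.

\begin{introthm}[Summary of Proposition \ref{prop:equiv} and Theorem \ref{thm:main}]\label{thm:B}
Fix a prime $p$. A cusp form $F$ of weight $k$ and degree $g\geq2$ is a linear combination of Ikeda lifts if and only if, for every $\Lambda$, the number
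\[
c_F(\Lambda')-p^{k+1-g}\,\nu(\Lambda')\,c_F(\Lambda)-p^{2k-g}\sum_{x\in\mathbb P(\Lambda'/p\Lambda)}c_F(\Lambda+\ZZ p^{-1}x)
\]
is the same for all sublattices $\Lambda'\subset\Lambda$ of index $p$. Here $\nu(\Lambda')$ is the number of isotropic lines in $\Lambda'/p\Lambda$.
\end{introthm}

The closest earlier criteria are the following.
\begin{itemize}
\item In degree two, Pitale and Schmidt showed that a Maass relation at one prime detects Saito--Kurokawa lifts \cite{PS}; see also \cite{FPRS}.
\item In higher degree, Kohnen proposed a linear characterization of Ikeda lifts \cite{Kohnen}, and such characterizations were proved by Kohnen and Kojima \cite{KK} and by Yamana \cite{Yamana}. They involve all primes at once, with coefficients built from Siegel series.
\end{itemize}

The main new step is local. We show that duality for $\sT_n$ and the relation of Theorem \ref{thm:B} both express the vanishing of an equivariant map on one irreducible representation of $\Sp_g(\FF_p)$. Evaluating this map on $g-1$ suitable vectors determines the Satake parameter at $p$ up to one complex number.

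\begin{remark}
To pass from one prime to all primes, we use Arthur's classification \cite{Arthur}, in the level one form developed in \cite{CL,CT}. The results that were assumed in \cite{Arthur} are the subject of the preprints \cite{AGIKMS,HD}. Proposition \ref{prop:equiv} and Theorem \ref{thm:local} do not depend on the classification.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:setup} defines Hecke duality and the Maass relation and states the main results. Section \ref{sec:example} gives an example in degree four. Section \ref{sec:proofs} contains the proofs. Section \ref{sec:local} treats duality for the full Hecke algebra as a property of $p$-adic representations. The earlier sections do not rely on it.

\section{Siegel modular forms and Hecke duality}\label{sec:setup}

This section is written in classical terms. We allow odd degrees and blocks of unequal size, since the proofs require no change. Throughout, $g\geq2$ and $k\geq1$ are integers and $p$ is a fixed prime.

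\subsection{Siegel modular forms}
For $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp_g(\QQ)$, set $(F|\gamma)(Z)=\det(CZ+D)^{-k}F(\gamma Z)$. Let $M_k(\Gamma_g)$ and $S_k(\Gamma_g)$ be the spaces of modular forms and cusp forms. We write
\[
F(Z)=\sum_Q c_F(Q)\,e^{2\pi i\tr(QZ)},
\]
where $c_F(Q)=0$ unless $Q$ is half-integral and positive semidefinite. We put $Q[A]=\tp{A}QA$.

A double coset $T=\bigsqcup_i\Gamma_g\gamma_i$ in $\Sp_g(\QQ)$ acts by $F|T=\sum_iF|\gamma_i$. An \emph{eigenform} is a nonzero common eigenvector of these operators. At each prime $q$, it has a Satake parameter, which is a multiset
\[
\Sat_q(F)=\{1,\alpha_1^{\pm1},\dots,\alpha_g^{\pm1}\}.
\]
We use three classical facts \cite{Freitag}. The space $M_k(\Gamma_g)$ has a basis of eigenforms. Nonzero cusp forms have weight $k\geq g/2$. Finally, if $F$ is an eigenform whose image under the Siegel operator $\Phi$ is nonzero, then $\Phi F$ is an eigenform and
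\begin{equation}\label{eq:zhar}
\Sat_q(F)=\Sat_q(\Phi F)\sqcup\{q^{k-g},q^{g-k}\}.
\end{equation}

\subsection{Ikeda lifts}
For $\beta\in\CC^\times$, define the multiset
\[
\Sigma_{g,q}(\beta)=\{1\}\sqcup\left\{\beta^{\pm1}q^{j}\;:\;j=\tfrac{1-g}2,\tfrac{3-g}2,\dots,\tfrac{g-1}2\right\}.
\]
Suppose $g$ and $k$ are even. Let $f\in S_{2k-g}(\Gamma_1)$ be a normalized Hecke eigenform, and write its $q$-th coefficient as $q^{(2k-g-1)/2}(\beta_q+\beta_q^{-1})$. Ikeda \cite{Ikeda} constructed an eigenform in $S_k(\Gamma_g)$ whose Satake parameter at every $q$ is $\Sigma_{g,q}(\beta_q)$. We denote the span of these lifts by $\II_k(\Gamma_g)$. If $g$ or $k$ is odd, we set $\II_k(\Gamma_g)=0$.

\subsection{Hecke duality}
Write $g=a+b$ with $a,b\geq1$, and embed $\Sp_a\times\Sp_b$ in $\Sp_g$ compatibly with the block diagonal embedding of $\HH_a\times\HH_b$. For a double coset $T=\bigsqcup_i\Gamma_a\gamma_i$ and $F\in M_k(\Gamma_g)$, put $F|T^\uparrow=\sum_iF|(\gamma_i,1)$. Define $T^\downarrow$ in the same way with the second factor. Set $\sS_n=p^{-n}(\sT_n+1)$.

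\begin{definition}\label{def:duality}
A form $F\in M_k(\Gamma_g)$ satisfies \emph{$(a,b)$-duality at $p$} if
\[
F|\sS_a^\uparrow-F|\sS_b^\downarrow=\frac{p^a-p^b}{p^g-1}\,\bigl(F|\sS_g-F\bigr).
\]
\end{definition}

For $a=b=n$, this says that $F|\sT_n^\uparrow=F|\sT_n^\downarrow$.

\subsection{The Maass relation}
Let $Q$ be half-integral and positive semidefinite, and let $\Lambda=\ZZ^g$. For a lattice $\Lambda'=A\ZZ^g$ in $\QQ^g$ with $\det A>0$, write $c_F(\Lambda')=c_F(Q[A])$. This is independent of the choice of $A$.

For a hyperplane $H\subset\FF_p^g$, let $\Lambda_H$ be its preimage in $\Lambda$. For a line $\ell\subset\FF_p^g$ spanned by the image of $x\in\Lambda$, let $\Lambda^\ell=\Lambda+\ZZ p^{-1}x$. Put $\varepsilon(\ell)=1$ if $p$ divides $Q[x]$, and $\varepsilon(\ell)=0$ otherwise.

\begin{definition}
A form $F\in M_k(\Gamma_g)$ satisfies the \emph{Maass relation at $p$} if, for every $Q$, the number
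\[
R_F(Q,H)=c_F(\Lambda_H)-\sum_{\ell\subset H}\Bigl(p^{k+1-g}\varepsilon(\ell)\,c_F(\Lambda)+p^{2k-g}c_F(\Lambda^\ell)\Bigr)
\]
is independent of the hyperplane $H$.
\end{definition}

\subsection{The characterization}
We prove the next two statements in Section \ref{sec:proofs}.

\begin{proposition}\label{prop:equiv}
For $F\in M_k(\Gamma_g)$, the following are equivalent:
\begin{enumerate}
\item $F$ satisfies $(a,b)$-duality at $p$ for some decomposition $g=a+b$;
\item $F$ satisfies $(a,b)$-duality at $p$ for every decomposition $g=a+b$;
\item $F$ satisfies the Maass relation at $p$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:main}
Let $M_k^{(p)}(\Gamma_g)$ be the space of forms satisfying these conditions. Then
\[
\{F\in M_k^{(p)}(\Gamma_g):c_F(0)=0\}=\II_k(\Gamma_g).
\]
If $k>g+1$ is even, then $M_k^{(p)}(\Gamma_g)=\CC E_k\oplus\II_k(\Gamma_g)$, where $E_k$ is the Siegel Eisenstein series.
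\end{theorem}

\section{Example: Multiples of the Schottky form}\label{sec:example}

Take $g=4$ and $p=2$. We index Fourier coefficients by even lattices, with quadratic form $(x,x)/2$. Consider $D_4=\{x\in\ZZ^4:\sum x_i\text{ is even}\}$. The conditions that $x_1+x_2$ be even and that $x_4$ be even define two sublattices of index two. They are isometric to $A_1^4$ and $A_3\oplus\langle4\rangle$, respectively.

\begin{lemma}\label{lem:D4}
If $k$ is even and $F\in M_k^{(2)}(\Gamma_4)$, then
\begin{equation}\label{eq:D4}
c_F(A_1^4)-c_F(A_3\oplus\langle4\rangle)=2^{k-2}c_F(D_4).
\end{equation}
\end{lemma}

\begin{proof}
The isotropic lines of $D_4/2D_4$ are represented by $(2,0,0,0)$, $(1,1,1,1)$ and $(1,1,1,-1)$. The first sublattice contains all three, and the second contains one. Since $D_4$ has no proper even overlattice, the terms $c_F(\Lambda^\ell)$ vanish.
\end{proof}

The coefficients of the theta series $\theta_N$ of an even unimodular lattice $N$ count isometric embeddings into $N$. In ranks $8$ and $16$, they are as follows.
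\[
\begin{array}{c|rrrr}
N&D_4&A_1^4&A_3\oplus\langle4\rangle&A_3\oplus A_1\\\hline
E_8&3628800&47174400&32659200&14515200\\
E_8^2&7257600&9064742400&8600256000&203212800\\
D_{16}^+&2096640&8858304000&8724119040&192890880
\end{array}
\]
The first two columns count tuples of roots. For the last two, one counts vectors orthogonal to each embedded $A_3$. In $E_8$, there are $362880$ embeddings of $A_3$, each with complement $D_5$. In $D_{16}^+$, there are $26880$ whose complement has $312$ roots and $11466$ vectors of norm $4$, and $698880$ for which these numbers are $264$ and $12042$. Each row satisfies \eqref{eq:D4}, with $k=4,8,8$, which gives an independent check on the constants in the Maass relation.

Let $J=(\theta_{E_8^2}-\theta_{D_{16}^+})/5160960$ be the Schottky form. It is a cusp form of weight $8$, and it is an Ikeda lift of the discriminant $\Delta$.

\begin{proposition}\label{prop:example}
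For every $j\geq1$, the cusp form $\theta_{E_8}^jJ$ does not lie in $\II_{8+4j}(\Gamma_4)$. In particular, it fails Hecke duality at every prime.
\end{proposition}

\begin{proof}
Put $F=\theta_{E_8}^jJ$. Suppose $Q=Q_1+Q_2$ with $Q_1\geq0$ and $Q_2>0$ half-integral. A vector with $Q[x]=1$ must lie in the kernel of $Q_1$. Hence $F$ and $J$ have the same coefficients at $D_4$ and $A_1^4$, while
\[
c_F(A_3\oplus\langle4\rangle)=c_J(A_3\oplus\langle4\rangle)+240j\,c_J(A_3\oplus A_1).
\]
By the table, the two sides of \eqref{eq:D4} are $64-480j$ and $2^{6+4j}$. They differ, so both claims follow from Lemma \ref{lem:D4} and Theorem \ref{thm:main}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $G=\Sp_g(\QQ_p)$ and $K=\Sp_g(\ZZ_p)$. They act on $V=\QQ_p^{2g}$, with symplectic basis $e_1,\dots,e_g,f_1,\dots,f_g$. Let $L=\ZZ_p^{2g}$ and $\overline L=L/pL$. Let $X\subset V$ and $\overline X\subset\overline L$ be spanned by the $e_i$. The stabilizer $P$ of $X$ consists of the products $\nn(B)\mm(A)$, where
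\[
\nn(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix},\qquad \mm(A)=\begin{pmatrix}A&0\\0&\tp{A}^{-1}\end{pmatrix}.
\]
Let $h_i\in P$ multiply $e_i$ by $p^{-1}$ and $f_i$ by $p$, and fix the other basis vectors.

The group $\Sp_g(\ZZ[1/p])$ acts by $\gamma F=F|\gamma^{-1}$ on the space $\mathcal M$ of weight $k$ forms of $p$-power level. By density, this extends to a smooth action of $G$, with $\mathcal M^K=M_k(\Gamma_g)$. For rational $A$ and $B$, we have
\begin{equation}\label{eq:coeff}
c_{\nn(B)\mm(A)F}(Q)=e^{-2\pi i\tr(QB)}\det(A)^{-k}\,c_F(Q[A]).
\end{equation}

\subsection{Neighbors and the finite Fourier transform}
Self-dual lattices in $V$ correspond to elements of $G/K$. Given a line $\ell\subset\overline L$, let $L_\ell\subset L$ be the preimage of $\ell^\perp$. Since $L_\ell^\vee/L_\ell\cong\FF_p^2$, exactly $p$ self-dual lattices other than $L$ contain $L_\ell$. We call them the \emph{neighbors over $\ell$}. As $\ell$ varies, they run once through $Kh_1K/K$. With $E_{ii}$ the diagonal matrix unit, they are
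\begin{equation}\label{eq:neighbors}
\begin{aligned}
&h_iL\ \text{ and }\ \nn(cp^{-1}E_{ii})L\quad(0<c<p)&&\text{over }\langle e_i\rangle,\\
&\nn(cpE_{ii})h_i^{-1}L\quad(0\leq c<p)&&\text{over }\langle f_i\rangle.
\end{aligned}
\end{equation}

Let $v$ be a $K$-fixed vector in a smooth representation of $G$. Let $w_\ell(v)$ be the sum of the vectors $\gamma v$, where $\gamma L$ runs through the neighbors over $\ell$. For a function $\phi$ on $\overline L$ that is invariant under $\FF_p^\times$, put
\[
\Theta_v(\phi)=\sum_\ell\phi(\ell)\,w_\ell(v),
\]
where $\phi(\ell)$ is the value at a generator of $\ell$. The map $\Theta_v$ is $K$-equivariant.

The Fourier transform $\widehat\phi(x)=p^{-g}\sum_y\phi(y)e^{2\pi i\langle x,y\rangle/p}$ is an involution that commutes with $K$. For a subspace $U\subset\overline L$, it satisfies
\begin{equation}\label{eq:FT}
\widehat{\one_U}=p^{\dim U-g}\,\one_{U^\perp}.
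\end{equation}
Let $\EE$ be the space of $\FF_p^\times$-invariant functions with $\widehat\phi=-\phi$ and $\phi(0)=0$. For a hyperplane $H\subset\overline X$, put $\phi_H=\one_{H^\perp}-p\one_H$. By \eqref{eq:FT}, if $H\neq H'$ then $\phi_H-\phi_{H'}$ is a nonzero element of $\EE$.

The first part of the next lemma is the classical decomposition of a rank three permutation representation.

\begin{lemma}\label{lem:irred}
The representation $\EE$ of $K$ is irreducible. It has no nonzero $(P\cap K)$-invariant linear form.
\end{lemma}

\begin{proof}
By Witt's theorem, $K$ has three orbits on ordered pairs of lines. The space of functions on lines is therefore a sum of three irreducible representations, one of which consists of the constants. The sum of the other two is the space of $\FF_p^\times$-invariant $\phi$ with $\phi(0)=\widehat\phi(0)=0$. The Fourier transform preserves this space. Its $(-1)$-eigenspace is $\EE\neq0$, and its $(+1)$-eigenspace contains $\one_U-\one_{U'}$ for any two Lagrangians. So both eigenspaces are irreducible.

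The group $P\cap K$ has two orbits on lines: those in $\overline X$ and the rest. An invariant linear form on $\EE$ extends to all functions on lines, so it is a combination of the sums of $\phi$ over $\overline L$ and over $\overline X$. The first sum is $p^g\widehat\phi(0)=0$. By \eqref{eq:FT}, the second is unchanged when $\phi$ is replaced by $\widehat\phi=-\phi$, so it vanishes too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
We show that each condition is equivalent to
\begin{equation}\label{eq:key}
\Theta_F(\EE)=0.
\end{equation}
By Lemma \ref{lem:irred}, this holds as soon as $\Theta_F$ kills one nonzero element of $\EE$.

Fix $g=a+b$, with corresponding decomposition $\overline L=\overline L_a\oplus\overline L_b$. Then $F|\sT_a^\uparrow=\sum_{\ell\subset\overline L_a}w_\ell(F)$, and similarly for $\sT_b^\downarrow$ and $\sT_g$. The difference between the two sides in Definition \ref{def:duality} is thus $\phi(0)F+\Theta_F(\phi)$, where
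\[
\phi=p^{-a}\one_{\overline L_a}-p^{-b}\one_{\overline L_b}-\frac{p^a-p^b}{p^g-1}\bigl(p^{-g}\one_{\overline L}-\one_{\{0\}}\bigr).
\]
We have $\phi(0)=0$, and $\widehat\phi=-\phi$ by \eqref{eq:FT}. Also $\phi\neq0$, since it takes different values on lines in $\overline L_a$ and in $\overline L_b$. So $(a,b)$-duality is equivalent to \eqref{eq:key}.

Next, identify $\overline X$ with $\Lambda/p\Lambda$. The function $\phi_H$ is fixed by $\nn(B)$ for integral $B$, so the Fourier expansion of $\Theta_F(\phi_H)$ involves only half-integral $Q$. Fix such a $Q$. Apply \eqref{eq:coeff} to the neighbors \eqref{eq:neighbors}, translated by $\mm(\SL_g(\ZZ))$. For $\ell\subset\overline X$, we find that the $Q$-th coefficient of $w_\ell(F)$ is
\[
p^kc_F(\Lambda^\ell)+\bigl(p\,\varepsilon(\ell)-1\bigr)c_F(\Lambda).
\]
There are $p^g$ lines in $H^\perp$ that are not in $\overline X$, and the integral $\nn(B)$ permute them transitively. Each of the $p^{g+1}$ neighbors over these lines has the form $\nn(B)\mm(A)L$, with $B$ integral, $A\ZZ^g=\Lambda_H$ and $\det A=p$. Together they contribute $p^{g+1-k}c_F(\Lambda_H)$.

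The $Q$-th coefficient of $\Theta_F(\phi_H)$ is therefore $p^{g+1-k}R_F(Q,H)$ plus terms that do not depend on $H$. Hence the Maass relation says that $\Theta_F$ kills all $\phi_H-\phi_{H'}$. This is again equivalent to \eqref{eq:key}.
\end{proof}

\subsection{The Satake parameter at $p$}
For $z\in\CC$, let $I(z)$ be the degenerate principal series, consisting of the smooth functions on $G$ with
\[
\varphi(\nn(B)\mm(A)\gamma)=|\det A|_p^{\,z}\,\varphi(\gamma).
\]
Its $K$-fixed line has Satake parameter $\Sigma_{g,p}(p^{z-(g+1)/2})$.

\begin{proposition}\label{prop:satake}
\leavevmode
\begin{enumerate}
\item The representation $\EE$ of $K$ does not occur in any subquotient of $I(z)$.
\item Let $v\neq0$ be a $K$-fixed Hecke eigenvector in a smooth representation of $G$. If $\Theta_v(\EE)=0$, then the Satake parameter of $v$ is $\Sigma_{g,p}(\beta)$ for some $\beta\in\CC^\times$.
\end{enumerate}
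\end{proposition}

\begin{proof}
We have $\Hom_K(\EE,I(z))=\Hom_{P\cap K}(\EE,\CC)$, which is zero by Lemma \ref{lem:irred}. This proves (1).

For (2), replace the representation by an irreducible quotient of the submodule generated by $v$. Such a quotient embeds in an unramified principal series \cite{Cartier}, induced from the Borel subgroup that stabilizes $\langle e_1\rangle\subset\langle e_1,e_2\rangle\subset\dots\subset X$. Evaluation at the identity gives a linear form $\lambda$, which we normalize by $\lambda(v)=1$. It is invariant under the unipotent radical of the Borel subgroup, and $\lambda\circ h_i=u_i\lambda$ for some $u_i\in\CC^\times$. The Satake parameter is $\{1,\alpha_1^{\pm1},\dots,\alpha_g^{\pm1}\}$, with $\alpha_i=p^{i-1-g}u_i$.

Say that a line in $\overline X$ has \emph{top index} $i$ if its last nonzero coordinate is the $i$-th. Integral elements of the unipotent radical move such a line to $\langle e_i\rangle$. They also move $\langle f_i+x\rangle$ to $\langle f_i\rangle$ for any $x\in\overline X$. So \eqref{eq:neighbors} gives
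\[
\lambda(w_\ell(v))=
\begin{cases}
u_i+p-1&\text{if }\ell\subset\overline X\text{ has top index }i,\\
p\,u_i^{-1}&\text{if }\ell=\langle f_i+x\rangle\text{ with }x\in\overline X.
\end{cases}
\]

Let $H_i\subset\overline X$ be spanned by the $e_j$ with $j\neq i$, so that $H_i^\perp=\overline X+\langle f_i\rangle$. For $1\leq i<g$, exchanging $e_i$ and $e_{i+1}$ maps the lines of $H_i$ bijectively to those of $H_{i+1}$. It preserves top indices, except that $p^{i-1}$ lines of top index $i+1$ acquire top index $i$. Therefore
\[
0=\lambda\bigl(\Theta_v(\phi_{H_i}-\phi_{H_{i+1}})\bigr)=p^{g+1}\bigl(u_i^{-1}-u_{i+1}^{-1}\bigr)-p^i(u_{i+1}-u_i).
\]
It follows that $u_{i+1}=u_i$ or $u_iu_{i+1}=p^{g+1-i}$. Equivalently,
\[
\alpha_{i+1}=p\,\alpha_i\qquad\text{or}\qquad\alpha_{i+1}^{-1}=p^{g-i}\alpha_i.
\]
In both cases, we have an equality of multisets
\[
\{(p^j\alpha_{i+1})^{\pm1}:0\leq j<g-i\}=\{(p^j\alpha_i)^{\pm1}:1\leq j\leq g-i\}.
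\]
By descending induction on $i$, the multiset $\{\alpha_i^{\pm1},\dots,\alpha_g^{\pm1}\}$ equals $\{(p^j\alpha_i)^{\pm1}:0\leq j\leq g-i\}$. For $i=1$, this is the assertion, with $\beta=p^{(g-1)/2}\alpha_1$.
\end{proof}

We will use the following observation. If one of the entries $\beta^{\pm1}p^j$ of $\Sigma_{g,p}(\beta)$ lies in $p^\ZZ$, then all entries do.

\subsection{From one prime to all primes}
Let $f\in S_k(\Gamma_r)$ be an eigenform. We need four results from the literature.

\begin{enumerate}
\item[(A)] \emph{Arthur parameters} (\cite[Theorem 1.5.2]{Arthur}, \cite[Chapter 8]{CL}). There is a formal sum $\psi_f=\bigoplus_j\pi_j[d_j]$ of pairwise distinct terms, with $\sum n_jd_j=2r+1$. Each $\pi_j$ is a self-dual unitary cuspidal representation of $\GL_{n_j}$ over $\QQ$, unramified at all primes. It is symplectic if $d_j$ is even and orthogonal if $d_j$ is odd. For every prime $q$, the multiset $\Sat_q(f)$ is the union of the \emph{strings}
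\[
\bigl\{c\,q^{(1-d_j)/2},\ c\,q^{(3-d_j)/2},\ \dots,\ c\,q^{(d_j-1)/2}\bigr\},
\]
where $c$ runs through the Satake parameter of $\pi_j$ at $q$. The additive analogue holds for infinitesimal characters, that of $f$ being $\{0,\pm(k-1),\dots,\pm(k-r)\}$.

\item[(B)] \emph{The Jacquet--Shalika bound} \cite{JS}. Each such $c$ satisfies $q^{-1/2}<|c|<q^{1/2}$.

\item[(C)] \emph{Poles} \cite[Theorem 7.2.5]{KR}. In $\operatorname{Re}s>1$, the poles of
\[
L(s,f)=\prod_q\prod_{x\in\Sat_q(f)}(1-xq^{-s})^{-1}
\]
are simple and lie at integers $s\leq r/2+1$.

\item[(D)] \emph{Multiplicity one.} Eigenforms in $S_k(\Gamma_r)$ with the same Satake parameters are proportional. This follows from \cite[Theorem 1.5.2]{Arthur}, because $p$-adic packets are multiplicity free \cite{Moeglin} and a scalar lowest weight module occurs at most once in a real packet \cite{MR}. See also \cite[Section 5]{CT}.
\end{enumerate}

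The central characters of the $\pi_j$ have order at most two and are unramified at all primes, so they are trivial. Thus if $n_j=1$, then $\pi_j$ is trivial and $d_j$ is odd, and we write the term as $[d_j]$. If $n_j=2$, then $\pi_j$ is symplectic and $d_j$ is even.

\begin{lemma}\label{lem:global}
Suppose $r\geq2$ and $\Sat_p(f)$ is a sub-multiset of $\Sigma=\Sigma_{g,p}(\beta)$. Then $r$ is even, and $\psi_f=\pi[r]\oplus[1]$ for a cuspidal representation $\pi$ of $\GL_2$. Moreover, $\Sigma\not\subset p^\ZZ$.
\end{lemma}

\begin{proof}
The multiset $\Sigma$ consists of $1$ and two geometric progressions with ratio $p$. So it has at most three entries $x$ with $p^{-1/2}<|x|\leq p^{1/2}$, and at most two with $p^{1/2}<|x|\leq p^{3/2}$. By (B), every string meets the first range, and every string of length at least three meets the second. Hence
\[
\sum_jn_j\leq3,\qquad\sum_{d_j\geq3}n_j\leq2.
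\]
A term with $n_j=3$ would have $d_j=1$, which forces $r=1$. Since $\sum n_jd_j$ is odd, three cases remain.

Suppose $\psi_f=[2r+1]$. Then $L(s,f)=\prod_{|i|\leq r}\zeta(s+i)$ has a pole at $s=r+1$, contrary to (C).

Suppose $\psi_f=[d_1]\oplus[d_2]\oplus[1]$, where $d_1>d_2>1$ and $d_1+d_2=2r$. Then $L(s,f)$ is a product of shifted zeta functions, with a pole at $s=(d_1+1)/2$. By (C), we must have $d_1=r+1$ and $d_2=r-1$, so that
\[
L(s,f)=\zeta(s)\prod_{|i|\leq r/2}\zeta(s+i)\prod_{|i|<r/2}\zeta(s+i).
\]
This has a double pole at $s=r/2\geq2$, because $\zeta$ vanishes at no nonnegative integer. That also contradicts (C).

We are left with $\psi_f=\pi[d]\oplus[e]$, where $\pi$ is a representation of $\GL_2$ and $d$ is even. By (B), a string of $\pi[d]$ has an entry with $1<|x|<p$. So $\Sigma\not\subset p^\ZZ$, and by the observation above, $p\notin\Sigma$. This forces $e=1$ and $d=r$.
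\end{proof}

\begin{lemma}\label{lem:ikeda}
Let $g=2n$, and let $F\in S_k(\Gamma_g)$ be an eigenform with $\psi_F=\pi[g]\oplus[1]$. Then $k$ is even and $F$ is a multiple of an Ikeda lift.
\end{lemma}

\begin{proof}
Let $\pm\nu$ be the infinitesimal character of $\pi$. By (A), we may take $\nu$ positive and in $\frac12+\ZZ$. Being unitary and generic, $\pi_\infty$ is then a discrete series representation. So $\pi$ is generated by a Hecke eigenform $f\in S_{2\nu+1}(\Gamma_1)$, and $2\nu+1\geq12$. Comparing the largest entries of the infinitesimal characters gives
\[
\nu+n-\tfrac12=\max(k-1,\,2n-k).
\]
Since $k\geq n$, the left side exceeds $2n-k$. Hence $2\nu+1=2k-g$.

We now show that $k$ is even. The translates of $F$ by $\Sp_g(\QQ)$ span a unitarizable admissible representation $\Pi$ of the finite adelic group. It is generated by a spherical eigenvector, so it is irreducible, and $\Pi=\bigotimes'_q\Pi_q$. By (A), each $\Pi_q$ is a subquotient of a degenerate principal series $I(z_q)$ of $\Sp_g(\QQ_q)$.

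Choose $Q>0$ with $c_F(Q)\neq0$, and a reflection $A\in\GL_g(\QQ)$ with $Q[A]=Q$. The $Q$-th Fourier coefficient is a linear form on $\Pi$. At each $q$, it transforms under the $\nn(B)$ by the character $\chi_q(\tr QB)$, for a nontrivial additive character $\chi_q$ of $\QQ_q$.

As $Q$ is nondegenerate, only the open Bruhat cell contributes to the corresponding twisted Jacquet module of $I(z_q)$ \cite{Karel}. That module is one-dimensional. On functions supported in the open cell, the quotient map is
\[
\varphi\longmapsto\int\varphi\left(\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\nn(B)\right)\chi_q(-\tr QB)\,dB.
\]
This integral is invariant under $\mm(A)$, because $Q[A]=Q$ and $|\det A|_q=1$. By exactness, $\mm(A)$ acts trivially on the twisted Jacquet module of every $\Pi_q$. It also fixes the spherical vector for almost all $q$. Hence $c_{\mm(A)F}(Q)=c_F(Q)$, and \eqref{eq:coeff} gives $(-1)^k=1$.

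Since $k$ is even, $f$ has an Ikeda lift in $S_k(\Gamma_g)$. It has the same Satake parameters as $F$, so (D) applies.
\end{proof}

\subsection{Completion of the proof}
It remains to handle the Fourier coefficients of rank one.

\begin{lemma}\label{lem:rankone}
If $F\in M_k^{(p)}(\Gamma_g)$ and $c_F(0)=0$, then $\Phi^{g-1}F=0$.
\end{lemma}

\begin{proof}
Otherwise $\Phi^{g-1}F=\sum_{t\geq1}c(t)e^{2\pi it\tau}$ is a nonzero elliptic cusp form, so $k\geq12$ is even. Apply the Maass relation to $Q=\diag(t,0,\dots,0)$ and the coordinate hyperplanes $H_1$ and $H_2$. The lines in $H_1\cap H_2$ cancel, and $p^{g-2}$ lines remain on each side. This gives
\[
c(p^2t)-(p^{k-1}+p^{2k-2})c(t)=c(t)-\delta_t\,p^{k-1}c(t)-p^{2k-2}c(t/p^2),
\]
where $\delta_t=1$ if $p\mid t$ and $\delta_t=0$ otherwise.

Take $t$ minimal with $c(t)\neq0$, and put $b_j=c(p^{2j}t)$. Then $b_1\neq b_0$, and $b_{j+1}-b_j=p^{2k-2}(b_j-b_{j-1})$ for $j\geq1$. This contradicts Hecke's bound $b_j=O(p^{kj})$.
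\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $M_k^{(p)}(\Gamma_g)$ is defined by \eqref{eq:key}. An Ikeda lift is a cuspidal eigenform, so it generates an irreducible representation of $G$. By its Satake parameter, this is a subquotient of some $I(z)$. For even $k>g+1$, the Eisenstein series $E_k$ lies in a quotient of $I(k)$. By Proposition \ref{prop:satake}(1), all these forms satisfy \eqref{eq:key}.

Conversely, let $F\in M_k^{(p)}(\Gamma_g)$ have constant term zero. Write $F=\sum_jF_j$, where the $F_j$ are eigenforms with distinct systems of eigenvalues. By Lemma \ref{lem:rankone} and \eqref{eq:zhar}, we have $\Phi^{g-1}F_j=0$ for every $j$.

Fix $j$. Choose a linear form $\mu$ on $M_k(\Gamma_g)$ that has $\mu(F_j)=1$ and kills all other Hecke eigenspaces. Let $e_K$ denote averaging over $K$. The map
\[
\mathcal M\longrightarrow C^\infty(G),\qquad F'\longmapsto\bigl(\gamma\mapsto\mu(e_K\gamma F')\bigr)
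\]
is $G$-equivariant. It sends $F$ and $F_j$ to the same nonzero vector $v$. So $v$ has the Hecke eigenvalues of $F_j$ and satisfies $\Theta_v(\EE)=0$. Proposition \ref{prop:satake}(2) gives $\Sat_p(F_j)=\Sigma_{g,p}(\beta)$ for some $\beta$.

Let $r\geq2$ be minimal with $f=\Phi^{g-r}F_j\neq0$. Then $f$ is a cuspidal eigenform, and by \eqref{eq:zhar},
\[
\Sigma_{g,p}(\beta)=\Sat_p(f)\sqcup\{p^{\pm(k-i)}:r<i\leq g\}.
\]
If $r<g$, then at least three entries lie in $p^\ZZ$, so all of them do. Lemma \ref{lem:global} excludes this. Hence $r=g$, and Lemmas \ref{lem:global} and \ref{lem:ikeda} show that $F_j\in\II_k(\Gamma_g)$. This proves the first assertion. The second follows because $E_k$ has constant term $1$.
\end{proof}

\section{Hecke duality for unramified representations}\label{sec:local}

The same argument gives a local converse theorem, which needs neither unitarity nor any global input. Keep the notation of Section \ref{sec:proofs}, and take $g=2n$. Write $V=V_1\oplus V_2$ and $L=L_1\oplus L_2$ for the decomposition into equal blocks.

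\begin{theorem}\label{thm:local}
Let $\pi$ be an irreducible smooth representation of $G$ with a nonzero $K$-fixed vector $v$. The following are equivalent:
\begin{enumerate}
\item $T^\uparrow v=T^\downarrow v$ for every $T$ in the spherical Hecke algebra of $\Sp_n(\QQ_p)$;
\item $\sT_n^\uparrow v=\sT_n^\downarrow v$;
\item $\pi$ is a subquotient of a degenerate principal series $I(z)$;
\item $\EE$ does not occur in the restriction of $\pi$ to $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
As in the proof of Proposition \ref{prop:equiv}, condition (2) is equivalent to $\Theta_v(\EE)=0$. So (4) implies (2). An irreducible unramified representation is determined by its Satake parameter. Proposition \ref{prop:satake} therefore shows that (2) implies (3) and that (3) implies (4). Clearly (1) implies (2).

That (3) implies (1) is the duality theorem of Garrett and Heim \cite{GH}. We include a proof for completeness. It suffices to treat the $K$-fixed vector $\varphi\in I(z)$ with $\varphi(1)=1$. For $\gamma\in G$ and $\kappa\in K$, we have
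\[
(\gamma\varphi)(\kappa)=\left(\frac{\vol(\gamma L\cap Y)}{\vol(L\cap Y)}\right)^z,\qquad Y=\kappa^{-1}X.
\]
The functions $T^\uparrow\varphi$ and $T^\downarrow\varphi$ are determined by their restrictions to $K$, which are locally constant. So we may assume that the Lagrangian $Y$ is transverse to $V_1$ and $V_2$. Then $Y$ is the graph of an anti-isometry $\iota:V_2\to V_1$.

Regard $T$ as an $\Sp(V_1)$-invariant kernel $t(M,M')$ on pairs of self-dual lattices in $V_1$. Put $\rho(M,M')=\vol(M\cap M')^z$. Up to a common factor, the values of $T^\uparrow\varphi$ and $T^\downarrow\varphi$ at $\kappa$ are
\[
\sum_Mt(L_1,M)\rho(M,\iota L_2)\qquad\text{and}\qquad\sum_Mt(\iota L_2,M)\rho(M,L_1).
\]
These are the values of one invariant kernel at $(L_1,\iota L_2)$ and at $(\iota L_2,L_1)$. By the symplectic elementary divisor theorem, every invariant kernel is symmetric, so the two values agree.
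\end{proof}

\end{document}
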